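\documentclass[reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\OGW}{\overline{\mathrm{OGW}}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Dubrovin duality and the arithmetic of the Chiang Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
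We prove that the denominators of all genus-zero open Gromov--Witten invariants of the Chiang Lagrangian in $\CP^3$ are powers of two. This had been observed numerically by Hollands, Kosloff, Sela, Shu and Solomon. The derivative of the open potential is treated as a Landau--Ginzburg superpotential, whose zero is a flat coordinate for the Dubrovin dual of quantum cohomology. It follows that the invariants with boundary constraints only are Taylor coefficients of a modular function at a point with complex multiplication by $\QQ(\sqrt{-7})$. Integrality at $7$ comes from a modular equation, and it depends on the exact values of the basic disc counts. Finally, we determine the asymptotics of these invariants with an explicit error term. Their signs follow a pattern of period $16$ over a long range of degrees, but the pattern does not persist: the invariants of degrees $1005$ and $5005$ have opposite signs.
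\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Open Gromov--Witten invariants count holomorphic discs with boundary on a Lagrangian submanifold. For a Lagrangian rational homology sphere, they were defined in genus zero by J.~Solomon and S.~Tukachinsky \cite{ST21}. Their generating function satisfies the \emph{open WDVV equations} \cite{HS12,ST23}. In a growing list of examples, these equations reduce all the invariants to a few of them \cite{ST23,BT24,Kos26}.

A basic example that is not the fixed locus of an anti-symplectic involution is the \emph{Chiang Lagrangian} $L\subset\CP^3$ \cite{Chi04,EL15}. Its invariants are not plain counts of discs, since they contain corrections coming from bounding cochains. A.~Hollands, E.~Kosloff, M.~Sela, Q.~Shu and J.~Solomon computed three basic invariants of $L$ and showed that these determine the rest \cite{HKSSS}. The first invariants with boundary constraints only are:
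\[
\begin{array}{c|cccccc}
\beta&1&2&3&4&5&6\\ \hline
\OGW_{\beta,\beta}\vphantom{\Big|}&-3&-\tfrac54&\tfrac7{16}&\tfrac34&\tfrac{105}{256}&-\tfrac{85}{64}
\end{array}
\]
Two features of their tables were left unexplained. Firstly, every denominator is a power of $2$, although the recursion divides by $35$ already in degree two. Secondly, the magnitude of the invariants is not monotone in the degree, and there is periodic behaviour with periods $8$ and $16$. To our knowledge, nothing has been proved about either feature beyond the computed range.

The open WDVV equations have also been studied from the B-model side. Building on A.~Alcolado's description of rank-one extensions \cite{Alc17}, G.~F.~de Almeida showed that a primitive of the superpotential of a Hurwitz Frobenius manifold solves them \cite{Alm25}. A.~Proserpio and I.~Strachan then lifted Dubrovin duality \cite{Dub04} to this setting \cite{PS25}. In their work, the existence of the extension is tied to the linear system for the periods, and the homogeneity of open Gromov--Witten theory is identified with that of a superpotential. Moreover, the zeros of the superpotential, which are flat for the dual structure, become the singular locus of the dual extension. We use this correspondence in the opposite direction. We start from an open potential, regard its derivative as a superpotential, and study the zero of the latter.

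\subsection{Summary of results}
Firstly, we find a closed formula. Let $\eta$ be the Dedekind function and $E_2$ the normalised Eisenstein series of weight two. In Theorem~\ref{thm:modular} we prove that, near $\tau_0=\frac14(1+\sqrt{-7})$,
\begin{equation}\label{eq:intro}
\sum_{\beta\geq1}\OGW_{\beta,\beta}\,\frac{s^{\beta-1}}{(\beta-1)!}=\frac{E_2(\tau)-2E_2(2\tau)}{\eta(\tau)^2\eta(2\tau)^2}\,,\qquad s=2\pi i\,\eta(\tau)^2\eta(2\tau)^2\,(2\tau^2-\tau+1)\,.
\end{equation}

Secondly, we settle the question of the denominators for all invariants, including those with interior constraints. Theorem~\ref{thm:main}, our main result, states that
\[
4^{\,k+2i+3j-1}\;\OGW_{\beta,k}\bigl(\Gamma_2^{\otimes i},\Gamma_3^{\otimes j}\bigr)\in\ZZ\,.
\]
The difficult prime is $7$. There, the statement comes down to an exact $7$-adic identity between hypergeometric series, which fails for any other value of the relevant initial datum (Proposition~\ref{prop:rigid}).

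Thirdly, Theorem~\ref{thm:asymptotics} shows that $\OGW_{\beta,\beta}$ oscillates like $\sin(\beta\theta+\phi)$, where $\phi$ is small and $\theta=\frac{3\pi}{8}+\delta$ with $\delta\approx1.145\cdot10^{-4}$. The angle $\frac{3\pi}8$ produces signs of period $16$ and dips in magnitude of period $8$. Since $\delta\neq0$, these patterns are transient (Corollary~\ref{cor:signs}).

Several ingredients have earlier sources. Obtaining a superpotential by inverting a period is due to Dubrovin \cite[Appendix I]{Dub96}, and the period map of $\CP^2$ was inverted in modular terms by Milanov \cite{Mil19}. The link between the quantum differential equation of $\CP^3$ and modular forms of level two is part of Golyshev's work \cite{Gol07}. For Taylor expansions at points with complex multiplication, see \cite{Zag08}. The idea that isogenies give exact $p$-adic evaluations of hypergeometric series goes back to Beukers \cite{Beu93}.

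\section{Preliminaries}

\subsection{Quantum cohomology of $\CP^3$}
We use flat coordinates $t_0,\dots,t_3$ dual to the basis $1,c_1,c_1^2,c_1^3$, where $c_1$ is four times the hyperplane class. Subscripts on functions of $t$ denote partial derivatives, and the repeated index $\mu$ is summed from $0$ to $3$. The Frobenius manifold has charge $3$, unit $\partial_0$ and Euler vector field
\[
E=t_0\partial_0+\partial_1-t_2\partial_2-2t_3\partial_3\,.
\]
The structure constants $c_{ab}^\mu$ of its product $\bullet$ do not depend on $t_0$. By the dimension axiom, the coefficient of $e^{4nt_1}t_2^it_3^j/(i!\,j!)$ in $c^\mu_{ab}$ is $4^{4n+i+j}$ times a genus-zero Gromov--Witten invariant of $\CP^3$ whose insertions are powers of the hyperplane class. In particular, it is an integer. At $t_1=t_2=t_3=0$ we have
\begin{equation}\label{eq:small}
\partial_1\bullet\partial_a=\partial_{a+1}\quad(a=0,1,2)\,,\qquad\partial_1\bullet\partial_3=256\,\partial_0\,.
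\end{equation}

\subsection{The Chiang Lagrangian and open WDVV equations}
View $\CP^3$ as the space of unordered triples of points on the sphere. Then $L$ is the set of equilateral triangles inscribed in a great circle. The group $H_2(\CP^3,L;\ZZ)$ is identified with $\ZZ$, in such a way that the class $\beta$ has Maslov index $2\beta$ and a line has class $4$.

Let $\Gamma_j$ be the relative class of the $j$-th power of the Fubini--Study form, normalised so that a line has area one. We write $\OGW_{\beta,k}(\Gamma_{j_1},\dots,\Gamma_{j_l})$ for the invariant of \cite{ST23,HKSSS} of degree $\beta$ with $k$ boundary points. It has the following standard properties \cite{ST21,ST23}.
\begin{itemize}
\item It vanishes unless $\beta=k+\sum_m(j_m-1)$.
\item In degree zero, the only non-zero invariant of this form is $\OGW_{0,1}(\Gamma_0)=-1$.
\item In positive degree, inserting $\Gamma_0$ gives zero and inserting $\Gamma_1$ multiplies the invariant by $\beta/4$.
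\item An insertion of the remaining relative class $\Gamma_\diamond$ can be exchanged for a boundary point, at the cost of a sign.
\end{itemize}
It is therefore enough to consider insertions of $\Gamma_2$ and $\Gamma_3$.

\begin{defn}
For $\beta=k+i+2j\geq1$, the \emph{normalised invariants} are
\[
N_{k,i,j}:=-4^{\,k+2i+3j-1}\;\OGW_{\beta,k}\bigl(\Gamma_2^{\otimes i},\Gamma_3^{\otimes j}\bigr)\,,\qquad N_\beta:=N_{\beta,0,0}\,.
\]
The \emph{open potential} is the formal series
\[
\Omega(t,x):=t_0\,x+\sum_{k+i+2j\geq1}N_{k,i,j}\;e^{(k+i+2j)t_1}\,\frac{x^k\,t_2^i\,t_3^j}{k!\,i!\,j!}\,.
\]
\end{defn}

This is $-\frac14$ times the enhanced superpotential of \cite{ST23}, written in the basis of powers of $c_1$ and in the boundary variable $x=s/4$. Our geometric input consists of the next two results.

\begin{thm}[{\cite[Theorem 3]{ST23}}]
For $a,b,c\in\{0,1,2,3\}$, the open potential satisfies
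\begin{align}
c^\mu_{ab}\,\Omega_{\mu c}+\Omega_{ab}\,\Omega_{cx}&=c^\mu_{bc}\,\Omega_{\mu a}+\Omega_{bc}\,\Omega_{ax}\,,\label{eq:wdvv1}\\
c^\mu_{ab}\,\Omega_{\mu x}+\Omega_{ab}\,\Omega_{xx}&=\Omega_{ax}\,\Omega_{bx}\,.\label{eq:wdvv2}
\end{align}
\end{thm}

\begin{thm}[\cite{HKSSS}]\label{thm:basic}
For a suitable orientation and spin structure on $L$,
\[
\OGW_{1,1}=-3\,,\qquad\OGW_{1,0}(\Gamma_2)=\tfrac14\,,\qquad\OGW_{2,0}(\Gamma_3)=1\,.
\]
Equivalently, $N_{1,0,0}=3$, $N_{0,1,0}=-1$ and $N_{0,0,1}=-16$.
\end{thm}

\begin{oss}
The other choices multiply $\OGW_{\beta,k}$ by $(-1)^\beta$, by $(-1)^{k+1}$, or by both. They affect our results only through these signs.
\end{oss}

\subsection{Hurwitz series}
Let $R$ be a subring of a field of characteristic zero. A \emph{Hurwitz series over $R$} is a formal power series, in one or more variables, all of whose derivatives at the centre lie in $R$. Such series form a ring that is closed under differentiation and formal composition. If a Hurwitz series in one variable has first derivative in $R^\times$, then its compositional inverse is a Hurwitz series over $R$ \cite{Hur99}.

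\section{The superpotential and the Dubrovin dual}

Following \cite{Alm25,PS25}, we call $\Lambda:=\Omega_x$ the \emph{superpotential}. It is homogeneous:
\begin{equation}\label{eq:homog}
(E-x\partial_x)\Lambda=\Lambda\,.
\end{equation}
At $t_1=t_2=t_3=0$ it reduces to $t_0+\ell(x)$, where
\[
\ell(x):=\sum_{m\geq0}N_{m+1}\frac{x^m}{m!}\,.
\]

\begin{lem}\label{lem:first}
At the origin, $\Lambda_x=5$ and $\Lambda_3=32$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:basic}, at the origin $\Lambda_1=3$, $\Omega_{11}=0$, $\Omega_{12}=-1$ and $\Omega_{13}=-32$. Equation \eqref{eq:wdvv2} for $a=1$ and $b=1,2,3$ then reads
\[
\Lambda_2=9\,,\qquad\Lambda_3-\Lambda_x=3\Lambda_2\,,\qquad256-32\Lambda_x=3\Lambda_3\,.
\]
Hence $35\Lambda_x=175$, and the statement follows.
\end{proof}

Since $\Lambda_x\neq0$, the equation $\Lambda(t,x)=0$ has a unique solution $x=X(t)$ that is a formal series centred at $t=(-3,0,0,0)$ and vanishes there.

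\begin{lem}\label{lem:linear}
The zero of the superpotential satisfies $X_{ab}=c^\mu_{ab}X_{\mu0}$ and $EX=-X$.
\end{lem}
\begin{proof}
Along $x=X(t)$ we have $X_a=-\Lambda_a/\Lambda_x$. Put $K_a(t):=\Omega_a(t,X(t))$. By \eqref{eq:wdvv2},
\[
\partial_bK_a=\Omega_{ab}-\frac{\Lambda_a\Lambda_b}{\Lambda_x}=c^\mu_{ab}X_\mu\,.
\]
For $b=0$ this gives $\partial_0K_a=X_a$. Applying $\partial_0$ to the displayed identity therefore gives the first equation. The second one is \eqref{eq:homog} restricted to $\Lambda=0$.
\end{proof}

\begin{oss}
These equations say that $X$ is a flat coordinate for the intersection form, that is, for the Dubrovin dual of quantum cohomology \cite{Dub96,Dub04}. The vector field $E-x\partial_x$ is the eventual identity of \cite{PS25} in charge $3$.
\end{oss}

\begin{prop}\label{prop:ode}
The inverse function $x=y(\lambda)$ of $\lambda=\ell(x)$ is the solution of
\begin{equation}\label{eq:ode}
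(256-\lambda^4)\,y'''=6\lambda^3y''+7\lambda^2y'+\lambda y
\end{equation}
with $y(3)=0$, $y'(3)=\frac15$ and $y''(3)=\frac7{125}$.
\end{prop}
\begin{proof}
We have $y(\lambda)=X(-\lambda,0,0,0)$. Put $y_b(\lambda):=X_b(-\lambda,0,0,0)$. Then $y_0=-y'$, and $EX=-X$ gives $y_1=-y-\lambda y'$.

Differentiating $EX=-X$ along $t_b$ gives $EX_b=(b-2)X_b$. By Lemma~\ref{lem:linear} and \eqref{eq:small}, for $b=1,2,3$ this becomes
\[
\lambda y_1'-y_2'=-y_1\,,\qquad\lambda y_2'-y_3'=0\,,\qquad\lambda y_3'-256\,y_0'=y_3\,.
\]
Let $z:=\lambda^2y''+3\lambda y'+y$. The three equations give in turn
\[
y_2'=-z\,,\qquad y_3'=-\lambda z\,,\qquad y_3=256\,y''-\lambda^2z\,.
\]
Comparing the last two, we find $256\,y'''=\lambda^2z'+\lambda z$, which is \eqref{eq:ode}.

By Lemma~\ref{lem:first}, $y'(3)=\frac15$ and $y_3(3)=-\frac{32}5$. The formula for $y_3$ then reads $-\frac{32}5=175\,y''(3)-\frac{81}5$.
\end{proof}

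\begin{oss}\label{rem:sym}
Equation \eqref{eq:ode} is the symmetric square of
\begin{equation}\label{eq:second}
(256-\lambda^4)\,u''=2\lambda^3u'+\tfrac14\lambda^2u\,.
\end{equation}
Indeed, products of solutions of $Pu''+\frac12P'u'+Qu=0$ satisfy
\[
Py'''+\tfrac32P'y''+\bigl(\tfrac12P''+4Q\bigr)y'+2Q'y=0\,.
\]
\end{oss}

\section{Complex multiplication}

Let $q=e^{2\pi i\tau}$ and $D=q\,d/dq$. On the upper half-plane, define
\[
f:=\eta(\tau)^2\eta(2\tau)^2\,,\qquad A:=2E_2(2\tau)-E_2(\tau)\,,\qquad G:=\frac{Df}{f}\,,\qquad\lambda(\tau):=\frac Af\,.
\]
The identities that we need for these functions are collected in Appendix~\ref{app}.

\begin{lem}\label{lem:unif}
Let $p$ be a polynomial of degree at most two. Then $f(\tau)p(\tau)$ solves \eqref{eq:ode} as a function of $\lambda(\tau)$, wherever $D\lambda\neq0$.
\end{lem}
\begin{proof}
Let $\partial:=4f^{-1}D$. By \eqref{eq:Dlambda}, $(\partial\lambda)^2=\lambda^4-256$, so \eqref{eq:second} takes the form $\partial^2u=-\frac14\lambda^2u$. If $u$ is $f^{1/2}$ times a linear function of $\tau$, then $\partial^2u=4f^{-2}(2DG-G^2)\,u$. By \eqref{eq:weight4}, this equals $-\frac14\lambda^2u$. We conclude by Remark~\ref{rem:sym}.
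\end{proof}

Let $r=i\sqrt7$ and $\tau_0=\frac14(1+r)$. This is the root of $2\tau^2-\tau+1$ in the upper half-plane, so that
\begin{equation}\label{eq:cm}
2\tau_0=1-\frac1{\tau_0}\,.
\end{equation}
We also put $G^*:=G-1/(2\pi\Im\tau)$.

\begin{lem}\label{lem:values}
At $\tau_0$ we have $\lambda=3$, $D\lambda=\frac54\,rf$ and $G^*=f/(4r)$.
\end{lem}
\begin{proof}
Let $h=\eta(\tau)^{24}/\eta(2\tau)^{24}$. By \eqref{eq:cm} and the modularity of $\eta^{24}$,
\[
h(\tau_0)=\tau_0^{-12}=-\tfrac12(47+45r)\,.
\]
Hence, by \eqref{eq:h}, $\lambda^4=(h+64)^2/h=81$. Moreover, $(h-64)/(h+64)=-\frac59r$.

The function $\lambda$ is positive on the imaginary axis and, by \eqref{eq:reflection}, real on the circle $|\tau|^2=\frac12$. It has no zeros with $\Im\tau>\frac12$. Following the circle from $i/\sqrt2$ to $\tau_0$, we find $\lambda(\tau_0)=3$. The value of $D\lambda$ now follows from \eqref{eq:Dlambda}.

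The function $E_2^*:=E_2-3/(\pi\Im\tau)$ transforms with weight two, and
\[
A=2E_2^*(2\tau)-E_2^*(\tau)\,,\qquad12\,G^*=2E_2^*(2\tau)+E_2^*(\tau)\,.
\]
By \eqref{eq:cm}, $E_2^*(2\tau_0)=\tau_0^2E_2^*(\tau_0)$. Therefore, at $\tau_0$,
\[
\frac{12\,G^*}{A}=\frac{2\tau_0^2+1}{2\tau_0^2-1}=\frac{\tau_0}{\tau_0-2}=\frac1r\,.
\]
Since $A=3f$ there, the last formula follows.
\end{proof}

\begin{thm}\label{thm:modular}
The series $\ell$ converges near zero. For $\tau$ near $\tau_0$,
\[
\ell\bigl(x(\tau)\bigr)=\lambda(\tau)\,,\qquad\text{where}\qquad x(\tau):=\tfrac{\pi i}2\,f(\tau)\,(2\tau^2-\tau+1)\,.
\]
Equivalently, \eqref{eq:intro} holds.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:unif}, $x(\tau)$ solves \eqref{eq:ode}. It is thus enough to check the initial conditions of Proposition~\ref{prop:ode}. At $\tau_0$ we have
\[
x=0\,,\qquad Dx=\tfrac14\,rf\,,\qquad\frac{D^2x}{Dx}=2G-\frac2{\pi\sqrt7}=G+G^*\,.
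\]
By Lemma~\ref{lem:values}, $dx/d\lambda=\frac15$. Next, the logarithmic derivative of $(D\lambda)^2=\frac1{16}f^2(\lambda^4-256)$ gives
\[
\frac{D^2\lambda}{D\lambda}=G+\frac{2\lambda^3D\lambda}{\lambda^4-256}\,.
\]
Hence, at $\tau_0$,
\[
\frac{d^2x/d\lambda^2}{dx/d\lambda}=\frac1{D\lambda}\Bigl(\frac{D^2x}{Dx}-\frac{D^2\lambda}{D\lambda}\Bigr)=\frac{G^*}{D\lambda}+\frac{54}{175}=-\frac1{35}+\frac{54}{175}=\frac7{25}\,.
\]
This is the required value of $y''(3)/y'(3)$.
\end{proof}

\section{Denominators}

The leading coefficient of \eqref{eq:ode} at $\lambda=3$ is $175=5^2\cdot7$. The primes $5$ and $7$ therefore need an argument. A change of parameter deals with $5$, whereas $7$ is more delicate.

\subsection{Primes other than $7$}

\begin{lem}\label{lem:away}
For all $\beta\geq1$, we have $N_\beta\in\ZZ[\frac17]$.
\end{lem}
\begin{proof}
Let $\lambda(\xi)$ be the formal solution of $\lambda_{\xi\xi}=-2\lambda^3$ with $\lambda(0)=3$ and $\lambda_\xi(0)=5\sqrt7$. Then $\lambda_\xi^2=256-\lambda^4$. By Proposition~\ref{prop:ode}, the series $x(\xi):=y(\lambda(\xi))$ satisfies
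\[
x_{\xi\xi\xi}=\lambda^2x_\xi+\lambda\lambda_\xi\,x\,,\qquad x(0)=0\,,\quad x_\xi(0)=\sqrt7\,,\quad x_{\xi\xi}(0)=\tfrac{49}5-\tfrac{54}5=-1\,.
\]
Differentiating the two equations repeatedly shows that $\lambda(\xi)$ and $x(\xi)$ are Hurwitz series over $\ZZ[\sqrt7]$. Since $\sqrt7$ is a unit in $\ZZ[\sqrt7,\frac17]$, the series $\ell=\lambda\circ x^{-1}$ is a Hurwitz series over that ring. Its coefficients are rational by Proposition~\ref{prop:ode}.
\end{proof}

\subsection{The prime $7$}
In this subsection we work over $\CC_7$, with valuation $v$ normalised by $v(7)=1$, and $r$ denotes a square root of $-7$ in $\CC_7$. Recall that a Hurwitz series over $\ZZ_7$ converges on the disc $v>\frac16$ about its centre. Consider the series
\[
F_0(\zeta):={}_2F_1\bigl(\tfrac18,\tfrac38;\tfrac12;\zeta\bigr)\,,\qquad F_1(\zeta):={}_2F_1\bigl(\tfrac58,\tfrac78;\tfrac32;\zeta\bigr)\,.
\]

\begin{lem}\label{lem:valuations}
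All derivatives of $F_0$ and $F_1$ at zero lie in $\ZZ_7$, except for $F_0^{(4)}(0)\in\frac17\ZZ_7$. Moreover, $7F_0^2$ is a Hurwitz series over $\ZZ_7$.
\end{lem}
\begin{proof}
The $j$-th derivatives are $(\frac18)_j(\frac38)_j/(\frac12)_j$ and $(\frac58)_j(\frac78)_j/(\frac32)_j$. For $a\in\ZZ_7$ we have $(a)_j/j!\in\ZZ_7$, so both numerators have valuation at least $2v(j!)$. Both denominators have valuation at most
\[
v\bigl((2j+1)!/j!\bigr)\leq v(j!)+\lfloor\log_7(2j+1)\rfloor\,,
\]
by Legendre's formula. For $j\geq7$ we have $v(j!)\geq\lfloor j/7\rfloor\geq\lfloor\log_7(2j+1)\rfloor$, which gives the claim in this range.

For $j\leq6$, both denominators have valuation at most one, and $(\frac12)_j$ is a unit for $j\leq3$. On the other hand, $7$ divides $(\frac78)_j$ for $j\geq1$ and $(\frac38)_j$ for $j\geq5$. This proves the first statement.

Hence $F_0=H+\frac c7\,\zeta^4/4!$, where $c\in\ZZ_7$ and $H$ is a Hurwitz series over $\ZZ_7$. The second statement follows because $7$ divides $\binom84$.
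\end{proof}

We now change variable. Let $\DD:=\{\ep\in\CC_7:v(\ep)>\frac16\}$, and put
\[
\lambda(\ep):=-4(1-\ep^2)^{-1/4}\,,\qquad\ep_0:=\tfrac59\,r\in\DD\,.
\]
The function $\lambda(\ep)$ is even and analytic on $\DD$. We have $\lambda(\ep_0)=3$, because $\lambda(\ep_0)$ is a fourth root of $81$ congruent to $-4$.

If $u$ solves \eqref{eq:second}, then $F=\lambda^{1/2}u$ solves the hypergeometric equation with parameters $(\frac18,\frac38;1)$ in the variable $256/\lambda^4=1-\ep^2$. In terms of $\ep$, this equation is
\begin{equation}\label{eq:legendre}
(1-\ep^2)F''-2\ep F'-\tfrac3{16}F=0\,.
\end{equation}
It has the solutions $F_0(\ep^2)$ and $\ep F_1(\ep^2)$, which converge on $\DD$ by Lemma~\ref{lem:valuations}. Let $\Sol$ be the three-dimensional space spanned by their products. The symmetric square of \eqref{eq:legendre} is regular on $\DD$, so an element of $\Sol$ is determined by its $2$-jet at any point of $\DD$, and every $2$-jet occurs. By Remark~\ref{rem:sym}, the formal series $\lambda\,y(\lambda)$ is the expansion at $\ep_0$ of an element of $\Sol$.

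The next Lemma is the main step.

\begin{lem}\label{lem:even}
The element $\lambda\,y(\lambda)$ of $\Sol$ is an even function of $\ep$.
\end{lem}
\begin{proof}
We construct an even element of $\Sol$ and then compare $2$-jets.

The substitution $\ep=1-2\kappa^2$ identifies $\DD$ with the disc $v(\kappa-\frac13)>\frac16$. It turns \eqref{eq:legendre} into
\[
\bigl(\kappa(1-\kappa^2)H'\bigr)'=\tfrac34\,\kappa H\,.
\]
The involution $\kappa\mapsto\tilde\kappa:=(1-\kappa)/(1+3\kappa)$ fixes $\frac13$ and preserves this disc. Using
\[
\frac{d\tilde\kappa}{d\kappa}=-\frac4{(1+3\kappa)^2}\,,\qquad\tilde\kappa(1-\tilde\kappa^2)=\frac{8\kappa(1-\kappa^2)}{(1+3\kappa)^3}\,,
\]
one checks directly that $(1+3\kappa)^{-1/2}H(\tilde\kappa)$ is a solution whenever $H$ is. This is Ramanujan's quadratic transformation in signature four \cite{BBG95}.

Consequently, $\Sol$ carries two linear involutions:
\[
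Y(\ep)\longmapsto Y(-\ep)\,,\qquad Y(1-2\kappa^2)\longmapsto\frac2{1+3\kappa}\,Y(1-2\tilde\kappa^2)\,.
\]
They act triangularly on $2$-jets at $\ep=0$ and at $\kappa=\frac13$ respectively, with diagonal entries $1,-1,1$. Each of them therefore fixes a plane in $\Sol$, and there exists $Y\neq0$ fixed by both. This $Y$ is even, and it satisfies
\begin{equation}\label{eq:functional}
Y\bigl(\varphi(\ep)\bigr)=\nu(\ep)\,Y(\ep)\,,\qquad\text{where}\quad\varphi:=2\tilde\kappa^2-1\,,\quad\nu:=\tfrac12(1+3\kappa)\,.
\end{equation}

The point $\ep_0$ corresponds to $\kappa_0=\frac16(r-5)$, and $\tilde\kappa_0=\frac16(-r-5)$. Hence $\varphi(\ep_0)=\ep_0$. With primes denoting derivatives in $\ep$, we have
\[
\varphi'=\frac{4\tilde\kappa}{\kappa(1+3\kappa)^2}\,,\qquad\nu'=-\frac3{8\kappa}\,.
\]
At $\ep_0$ this gives $\varphi'=\nu=\frac14(r-3)$. Using $\kappa_0(1-\kappa_0)=\frac{16}9\nu$, we also find there
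\[
2\nu'-\varphi''=-\frac1{4\kappa_0}\Bigl(3+\frac92+\frac9{16}\Bigr)=-\frac{129}{64\,\kappa_0}\,,\qquad\kappa_0(\nu^2-\nu)=\frac{2r}3\,.
\]
Since $\nu(\ep_0)\neq1$, equation \eqref{eq:functional} forces $Y(\ep_0)=0$. Differentiating it twice gives $(\nu^2-\nu)Y''=(2\nu'-\varphi'')Y'$ at $\ep_0$, that is,
\begin{equation}\label{eq:jet}
Y''(\ep_0)=-\frac{387}{128\,r}\,Y'(\ep_0)\,.
\end{equation}
In particular $Y'(\ep_0)\neq0$, because $Y\neq0$.

It remains to compute the jet of $\lambda y$, which also vanishes at $\ep_0$. As a function of $\lambda$, the ratio of its second derivative to its first is $\frac7{25}+\frac23=\frac{71}{75}$. From $\lambda'/\lambda=\ep/(2-2\ep^2)$ we get, at $\ep_0$,
\[
\lambda'=\frac{135\,r}{512}\,,\qquad\frac{\lambda''}{\lambda'}=\frac{225\,r}{512}+\frac9{5r}\,.
\]
As a function of $\ep$, the same ratio is therefore
\[
\frac{71}{75}\cdot\frac{135\,r}{512}+\frac{225\,r}{512}+\frac9{5r}=-\frac{387}{128\,r}\,.
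\]
This agrees with \eqref{eq:jet}, so $\lambda y$ is a multiple of $Y$.
\end{proof}

\begin{lem}\label{lem:seven}
For all $\beta\geq1$, we have $N_\beta\in\ZZ_7$.
\end{lem}
\begin{proof}
Let $\zeta:=\ep^2=1-256/\lambda^4$ and $\zeta_0:=\ep_0^2=-\frac{175}{81}\in7\ZZ_7$. Note that $\zeta_0^j/j!\in7\ZZ_7$ for $j\geq1$. Hence a Hurwitz series over $\ZZ_7$ centred at $0$ remains one when it is re-expanded at $\zeta_0$, and its derivatives are unchanged modulo $7$. Together with Lemma~\ref{lem:valuations}, this shows that $F_0(\zeta_0)\equiv F_1(\zeta_0)\equiv1\pmod7$.

The even elements of $\Sol$ are spanned by $F_0^2$ and $\zeta F_1^2$. By Lemma~\ref{lem:even} and $y(3)=0$, the series $\lambda y$ is a constant multiple of
\[
\Phi(\zeta):=\zeta F_1(\zeta)^2-c\,F_0(\zeta)^2\,,\qquad c:=\zeta_0\,\frac{F_1(\zeta_0)^2}{F_0(\zeta_0)^2}\in7\ZZ_7\,.
\]
By Lemma~\ref{lem:valuations}, $\Phi$ is a Hurwitz series over $\ZZ_7$ with $\Phi'(0)\equiv1\pmod7$. The same then holds at $\zeta_0$.

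Now, $\zeta$ and $\lambda^{-1}$ belong to $\ZZ_7[[\lambda-3]]$, and $d\zeta/d\lambda$ is a unit. Since $y'(3)=\frac15$ is a unit too, so is the constant of proportionality. Thus $y$ is a Hurwitz series over $\ZZ_7$ with unit derivative, and so is its inverse $\ell$.
\end{proof}

\subsection{Interior constraints}

\begin{thm}\label{thm:main}
All the normalised invariants $N_{k,i,j}$ are integers. In particular, every invariant $\OGW_{\beta,k}$ of the Chiang Lagrangian with insertions among $\Gamma_0,\dots,\Gamma_3,\Gamma_\diamond$ lies in $\ZZ[\frac12]$.
\end{thm}
\begin{proof}
We call $2i+3j$ the \emph{weight} of $N_{k,i,j}$ and argue by induction on it. In weight zero, the statement is given by Lemmas~\ref{lem:away} and~\ref{lem:seven}. For $N_{0,1,0}$ and $N_{0,0,1}$, it is Theorem~\ref{thm:basic}.

Any other invariant $N$ of positive weight is the coefficient of some $M=x^kt_2^it_3^j/(k!\,i!\,j!)$ in $\Omega_{a+1,b}$ at $t_0=t_1=0$, where $a\in\{1,2\}$ and $b\in\{2,3,x\}$. With the convention $c^\mu_{ax}=0$, equations \eqref{eq:wdvv1} and \eqref{eq:wdvv2} give
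\[
\Omega_{a+1,b}=-\bigl(c^\mu_{1a}-\delta^\mu_{a+1}\bigr)\Omega_{\mu b}+c^\mu_{ab}\,\Omega_{1\mu}+\Omega_{1x}\,\Omega_{ab}-\Omega_{1a}\,\Omega_{bx}\,.
\]
We take the coefficient of $M$. The $c^\mu_{ab}$ are Hurwitz series over $\ZZ$, and $\partial_1$ multiplies each invariant by its degree. The right-hand side thus becomes a polynomial in the normalised invariants with integer coefficients.

All the invariants occurring in it have smaller weight than $N$.
\begin{itemize}
\item In the first term, $c^\mu_{1a}-\delta^\mu_{a+1}$ vanishes at $t_2=t_3=0$ by \eqref{eq:small}. It therefore absorbs weight at least two, while $\mu$ exceeds $a+1$ by at most one.
\item The second term is present only if $b\neq x$, and then $\mu\leq3<a+1+b$.
\item In the last two terms, each factor has the index $a+1$ either lowered or removed.
\end{itemize}
This completes the induction. The last statement follows from the properties listed in Section~2.2.
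\end{proof}

The derivation of \eqref{eq:ode} does not use the values of the basic invariants, which only enter the initial conditions. The following result shows that Theorem~\ref{thm:main} depends on those values exactly.

\begin{prop}\label{prop:rigid}
Let $\hat y$ be a solution of \eqref{eq:ode} over $\QQ_7$ with $\hat y(3)=0$ and $\hat y'(3)=\frac15$. If its inverse is a Hurwitz series over $\ZZ_7$, then $\hat y''(3)=\frac7{125}$.
\end{prop}
\begin{proof}
The series $\hat y$ is then a Hurwitz series over $\ZZ_7$, so it converges for $v(\lambda-3)>\frac16$. The even function $\lambda(\ep)$ maps $\DD$ into this disc. Hence $\lambda\hat y$ is an even element of $\Sol$ that vanishes at $\ep_0$. Such elements form a line, which contains $\lambda y$ by Lemma~\ref{lem:even}.
\end{proof}

\section{Signs and growth}

We now estimate the Taylor coefficients in Theorem~\ref{thm:modular} by the saddle-point method. Put $\tau=\frac14+iw$ and $w_0=\frac14\sqrt7$. Then $q=ie^{-2\pi w}$, and
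\begin{equation}\label{eq:xw}
x=\pi e^{-3\pi i/8}\,e^{-\pi w/2}\,(w^2-w_0^2)\,\Pi\,,\qquad\Pi:=\prod_{n\geq1}(1-q^n)^2(1-q^{2n})^2\,.
\end{equation}
If $\Pi$ is replaced by $1$, this function has a critical point at
\[
w_*:=\frac2\pi+\sqrt{\frac4{\pi^2}+\frac7{16}}=1.55465\ldots
\]

On the half-plane $\Re w\geq1.55$, write $\log x=\psi=\psi_0+\log\Pi$. There $|q|<5.9\cdot10^{-5}$ and $|\log\Pi+2q|\leq6|q|^2$. Differentiating the series for $\log\Pi$ term by term gives
\begin{equation}\label{eq:Pi}
\Bigl|\frac{d^j\log\Pi}{dw^j}\Bigr|\leq1.2\cdot10^{-4}\,(2\pi)^j\,,\qquad j=1,2,3\,.
\end{equation}
Since $\psi_0''=-(w-w_0)^{-2}-(w+w_0)^{-2}$, we have $\psi_0''(w_*)=-1.4570\ldots$ Moreover, $|\psi_0'''|$ and $|\psi'''|$ are less than $3.06$ for $\Re w\geq1.553$.

\begin{lem}\label{lem:saddle}
The function $x$ has a critical point $w_c$ with $|w_c-w_*|<10^{-3}$. Its critical value is $Re^{-i\theta}$, where
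\[
R<0.55\,,\qquad\theta=\tfrac{3\pi}8+\delta\,,\qquad1.13\cdot10^{-4}<\delta<1.16\cdot10^{-4}\,.
\]
Moreover, $\alpha:=-\frac12\psi''(w_c)$ satisfies $|\alpha-0.7285|<0.005$.
\end{lem}
\begin{proof}
On the circle $|w-w_*|=10^{-3}$ we have $|\psi_0'|>1.4\cdot10^{-3}$, while $|(\log\Pi)'|<7.6\cdot10^{-4}$. Rouch\'e's theorem gives $w_c$, and the bound on $\alpha$ follows from the estimates above.

Since $\psi'(w_c)=0$, we have $|\psi(w_c)-\psi(w_*)|<7.5\cdot10^{-7}$. Finally,
\[
\psi(w_*)=\log(0.5409\ldots)-\tfrac{3\pi i}8-2ie^{-2\pi w_*}
\]
up to an error less than $3\cdot10^{-8}$, and $2e^{-2\pi w_*}=1.144\ldots\cdot10^{-4}$.
\end{proof}

Consider the region
\[
\mathscr{D}:=\bigl\{\tau:\ -\tfrac12\leq\Re\tau\leq1\,,\quad0.4\leq\Im\tau\leq\Re w_c\,,\quad|\tau|^2\geq\tfrac12\bigr\}\,.
\]
Its boundary consists of an arc of the circle $|\tau|^2=\frac12$, containing $\tau_0$ in its interior, and of a polygonal path $\gamma$. We orient $\gamma$ anticlockwise. It is made of a bottom, a right, a top and a left side.

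\begin{lem}\label{lem:contour}
For $m\geq1$,
\[
\frac{N_{m+1}}{(m-1)!}=\frac1\pi\,\Im\int_\gamma\frac{d\lambda}{x^m}\,.
\]
On the three sides of $\gamma$ other than the top one, $|x|>0.59$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:modular} and Lagrange inversion, the left-hand side is the residue of $x^{-m}d\lambda$ at $\tau_0$. This is the only pole in the upper half-plane, since $f$ has no zeros. By \eqref{eq:reflection}, the reflection $\rho(\tau)=1/(2\bar\tau)$ in the circle conjugates both $\lambda$ and $x$. Integrating over the boundary of $\mathscr{D}\cup\rho(\mathscr{D})$ gives the formula.

Write $\sigma=\Im\tau=\Re w$. For $\sigma\geq0.4$ we have $|q|<0.082$, and hence $|\Pi|>0.8$. On the vertical sides, $\Im w=\pm\frac34$, so that
\[
|w^2-w_0^2|^2=U^2+\tfrac{63}{64}\,,\qquad U:=\sigma^2+\tfrac18\,.
\]
The logarithmic derivative of $|w^2-w_0^2|$ in $\sigma$ is $2\sigma U/(U^2+\frac{63}{64})$. This is less than $\frac32$, because $2\sigma\leq U+\frac78$. Therefore $e^{-\pi\sigma/2}|w^2-w_0^2|$ is decreasing, and it exceeds its value $0.236\ldots$ at $\sigma=1.56$.

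On the bottom side, $\sigma=0.4$ and $|\Im w|\geq0.33$, so the same quantity exceeds $0.24$. In both cases, \eqref{eq:xw} gives $|x|>\pi\cdot0.8\cdot0.236>0.59$.
\end{proof}

\begin{thm}\label{thm:asymptotics}
There are constants $C>0$ and $\phi\in(-0.02,0.02)$ such that
\[
\OGW_{\beta,\beta}=-C\,\frac{(\beta-2)!}{(4R)^{\beta-1}\sqrt{\beta-1}}\,\bigl(\sin(\beta\theta+\phi)+r_\beta\bigr)\,,
\]
where $r_\beta=O(1/\beta)$, and $|r_\beta|<0.1$ for all $\beta>1000$.
\end{thm}
\begin{proof}
Let $m=\beta-1\geq1000$. By \eqref{eq:Dlambda},
\[
\lambda_w=\frac\pi2\,\frac{B_1-64B_2}{f}\,.
\]
The product expansions of $B_1$, $B_2$ and $f$ give the crude bound $|\lambda_w|<10^3$ on $\gamma$. For $\Re w\geq1.55$ they give
\begin{equation}\label{eq:lw}
\lambda_w=\tfrac\pi2\,e^{-i\pi/8}\,e^{\pi w/2}\,\bigl(1+\epsilon(w)\bigr)\,,\qquad|\epsilon(w)|<90|q|<0.0054\,.
\end{equation}

On the top side of $\gamma$ we have $w=w_c+i\xi$, with $\xi$ increasing and $|\xi|\leq0.751$. Taylor's formula gives
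\[
\psi(w)-\psi(w_c)=\alpha\xi^2+e(\xi)\,,\qquad|e(\xi)|\leq0.51\,|\xi|^3\,.
\]
We have $\Re\alpha>0.72$ and $|\alpha|<0.74$. Hence the real part of this expression is at least $0.33\,\xi^2$ on the whole side, and at least $0.6\,\xi^2$ for $|\xi|\leq0.2$. By \eqref{eq:lw}, the function $g(\xi):=\lambda_w(w)/\lambda_w(w_c)$ satisfies $|g-e^{i\pi\xi/2}|<0.011$.

The contribution of the top side to the integral in Lemma~\ref{lem:contour} is
\[
i\,\lambda_w(w_c)\,R^{-m}e^{im\theta}\int g(\xi)\,e^{-m(\alpha\xi^2+e(\xi))}\,d\xi\,.
\]
We compare the last integral with the Gaussian integral $\sqrt{\pi/(m\alpha)}$, whose modulus exceeds $2.06/\sqrt m$. The error coming from $|\xi|\leq0.2$ is at most
\[
\int_{\mathbb{R}}\bigl(0.011+\tfrac\pi2|\xi|+0.51\,m|\xi|^3\bigr)e^{-0.6\,m\xi^2}\,d\xi<\frac{0.026}{\sqrt m}+\frac{4.04}m\,.
\]
This is a relative error less than $0.08$. The range $|\xi|\geq0.2$, in both integrals, contributes a relative error less than $\sqrt m\,e^{-0.0132\,m}$. By Lemma~\ref{lem:contour}, the other three sides contribute a relative error less than $10^3\sqrt m\,(0.55/0.59)^m$. The sum of the three errors is less than $0.1$. For $m\to\infty$, Laplace's method shows that the total relative error is $O(1/m)$.

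Taking imaginary parts and using $\OGW_{\beta,\beta}=-4^{-m}N_{m+1}$, we obtain the formula with
\[
C=\frac{|\lambda_w(w_c)|}{\sqrt{\pi|\alpha|}}\,,\qquad\phi=\frac\pi2-\theta+\arg\lambda_w(w_c)-\frac12\arg\alpha\,.
\]
By \eqref{eq:lw} and Lemma~\ref{lem:saddle}, $|\phi|<\delta+0.0055+0.0016+0.004<0.02$.
\end{proof}

\begin{cor}\label{cor:signs}
The invariants $\OGW_{\beta,\beta}$ have the following properties.
\begin{enumerate}
\item If $1000<\beta\leq2000$ and $8\nmid\beta$, then $\OGW_{\beta,\beta}$ has the sign of $-\sin(3\pi\beta/8)$.
\item We have $\OGW_{1005,1005}<0<\OGW_{5005,5005}$, although $1005\equiv5005\pmod{16}$.
\item The sequence of signs is not eventually periodic with period $16$, nor with any period $P\leq3000$.
\end{enumerate}
\end{cor}
\begin{proof}
In case (1), $3\pi\beta/8$ is at distance at least $\pi/8$ from $\pi\ZZ$, and $0<\beta\delta+\phi<0.252$. Hence $\sin(\beta\theta+\phi)$ has the sign of $\sin(3\pi\beta/8)$, and its modulus exceeds $0.13$.

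For both degrees in (2), $3\pi\beta/8\equiv7\pi/8$ modulo $2\pi$. The first inequality therefore follows from (1). For $\beta=5005$ we have $0.545<\beta\delta+\phi<0.601$, so that $\sin(\beta\theta+\phi)<-0.15$.

For (3), note that $0<P\delta<\pi/8$, whence $P\theta\notin2\pi\ZZ$. Choose $\beta_0$ with $\sin(\beta_0\theta+\phi)\neq0$. Along the progression $\beta=\beta_0+jP$, the angles $\beta\theta+\phi$ are equidistributed in a coset of a non-trivial closed subgroup of the circle. On this coset the sine has mean zero, and it is not identically zero. Since $r_\beta\to0$, both signs occur infinitely often in the progression.
\end{proof}

\begin{oss}
Numerically, $4R\approx2.16365$, $C\approx11.94$ and $\phi\approx-0.005$. If $8\mid\beta$, the leading factor is $\pm\sin(\beta\delta+\phi)$. In low degrees this is much smaller than the value, close to $\sin(\pi/8)$, that it takes in the neighbouring degrees. This accounts for dips in magnitude with period $8$. Both patterns drift once $\beta\delta$ is comparable with $\pi/8$, which happens near $\beta=3400$.
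\end{oss}

\section{Conclusion and outlook}
We have read the open potential of the Chiang Lagrangian as a superpotential, and identified its zero with a period attached to the quadratic form $2\tau^2-\tau+1$. The same period accounts for the absence of odd primes in the denominators and for the near-periodicity of the invariants. We end with three questions that this work leaves open.
\begin{enumerate}
\item We obtained the point $\tau_0$ by computing with the three disc counts of Theorem~\ref{thm:basic}. Proposition~\ref{prop:rigid} shows that integrality detects it, but we have no geometric reason for the complex multiplication.
\item The Chiang Lagrangian is the first of the four Platonic Lagrangians \cite{Smi19}. The quantum differential equations of the three other ambient threefolds are modular as well \cite{Gol07}. It is natural to ask whether these Lagrangians also correspond to points with complex multiplication.
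\item If $\theta/\pi$ is irrational, the proof of Corollary~\ref{cor:signs} excludes every eventual period. We do not know how to prove this irrationality.
\end{enumerate}

\appendix
\section{Modular identities of level two}\label{app}
We refer to \cite{Zag08} for the standard facts used here. Put
\[
B_1:=\frac{\eta(\tau)^{16}}{\eta(2\tau)^8}=1-16q+\cdots\,,\qquad B_2:=\frac{\eta(2\tau)^{16}}{\eta(\tau)^8}=q+\cdots\,.
\]
These are modular forms of weight four for $\Gamma_0(2)$, with $B_1B_2=f^4$ and $B_1/B_2=h$. The function $A=1+24q+\cdots$ is a modular form of weight two. By the valence formula, it vanishes only on the orbit of $\frac12(1+i)$, all of whose points satisfy $\Im\tau\leq\frac12$.

We have $G=\frac1{12}\bigl(E_2(\tau)+2E_2(2\tau)\bigr)=\frac14-2q+\cdots$. Since $G$ is the logarithmic derivative of a form of weight two, $2DG-G^2$ is a modular form of weight four. Forms of weight four for $\Gamma_0(2)$ are determined by their first two Fourier coefficients. Therefore,
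\begin{equation}\label{eq:weight4}
A^2=B_1+64B_2\,,\qquad2DG-G^2=-\tfrac1{16}A^2\,.
\end{equation}
From the first identity and $D\log\eta=E_2/24$, we get
\begin{equation}\label{eq:h}
\lambda^4=\frac{(h+64)^2}h\,,\qquad Dh=-Ah\,.
\end{equation}
As a consequence,
\begin{equation}\label{eq:Dlambda}
D\lambda=-\frac{\lambda^2f}4\,\frac{h-64}{h+64}=-\frac{B_1-64B_2}{4f}\,,\qquad(D\lambda)^2=\frac{f^2}{16}\,(\lambda^4-256)\,.
\end{equation}

Finally, both $f$ and $A$ are multiplied by $-2\tau^2$ under $\tau\mapsto-1/(2\tau)$, and both are conjugated under $\tau\mapsto-\bar\tau$. For $\rho(\tau)=1/(2\bar\tau)$, it follows that
\begin{equation}\label{eq:reflection}
\lambda(\rho(\tau))=\overline{\lambda(\tau)}\,,\qquad x(\rho(\tau))=\overline{x(\tau)}\,.
\end{equation}

\end{document}
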